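\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathrm A}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title{Sharp order barriers for HJB equations\\ without the Cordes condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite and virtual element methods for Hamilton--Jacobi--Bellman (HJB)
equations approximate a solution of smoothness $s$ with the optimal order $s-2$
in the $H^2$ norm, provided that the coefficients satisfy the Cordes condition.
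We prove that this hypothesis cannot be removed, and we determine how much is
lost without it. In three dimensions the Cordes condition holds when the
ellipticity ratio is less than $4$. For every ratio greater than $4$ we give an
equation with three constant diffusion matrices for which no deterministic
method based on point values of the data, adaptive or not, reaches the order
$s-2$, although the data and the solutions are smooth. The usual Galerkin
schemes fail in the same way even with exact integration. As the ratio grows,
the best possible order tends to $(s-2)^2/s$. A method based on linear
programming attains this order for every uniformly elliptic HJB equation with
finitely many controls, in any dimension.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $\varOmega\subset\R^d$, $d\ge2$, be a bounded convex polytope and let
$\varLambda$ be a finite set of controls. We study the numerical solution of the
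Hamilton--Jacobi--Bellman equation
\begin{equation}\label{eq:HJB}
\max_{\alpha\in\varLambda}(L^\alpha u-f^\alpha)=0\quad\text{in }\varOmega,
\qquad u=0\quad\text{on }\partial\varOmega,
\end{equation}
where
\[
L^\alpha v:=\A^\alpha:D^2v+\bm b^\alpha\cdot\nabla v-c^\alpha v .
\]
The coefficients are Lipschitz continuous, $c^\alpha\ge0$, and the eigenvalues
of the symmetric matrices $\A^\alpha$ lie in an interval
$[\varrho_1,\varrho_2]\subset(0,\infty)$. We call $\varrho_2/\varrho_1$ the
ellipticity ratio. For $d\ge3$, a special case with three controls and
ellipticity ratio $\kappa\ge1$ is
\begin{equation}\label{eq:model}
\max_{i=1,2,3}(L^iu-f^i)=0\quad\text{in }\varOmega,\qquad
u=0\quad\text{on }\partial\varOmega,\qquad
L^iv:=\Delta v+(\kappa-1)\partial_i^2v .
\end{equation}

Equation \eqref{eq:HJB} characterizes the value function of a stochastic control
problem. When the control acts on the diffusion, the optimal feedback is read off
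from $D^2u$, so it is important to approximate the Hessian and not only $u$.

The theory of approximation in $H^2$ goes back to I.~Smears and E.~S\"uli
\cite{SS13,SS14}, who analyzed discontinuous Galerkin methods under the Cordes
condition. Continuous finite elements were treated in \cite{NW19,Wu21}, and a
unified analysis that includes Isaacs equations was given in \cite{KS21}.
Y.~Cai, H.~Guo and Z.~Zhang \cite{CGZ24} constructed conforming and
nonconforming virtual element methods on polygonal meshes, and G.~Bonnet et al.\
\cite{BCDN26} analyzed conforming virtual elements for Isaacs equations. With
polynomials of sufficiently high degree, these methods satisfy
\begin{equation}\label{eq:optimal}
|u-u_h|_{2,h}\le Ch^{s-2}\|u\|_{H^s(\varOmega)},
\end{equation}
where $|\cdot|_{2,h}$ is the broken $H^2$ seminorm. All of them need the Cordes
condition. In the absence of lower-order terms it is automatic in the plane, but
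it is restrictive for $d\ge3$. Without it, D.~Gallistl and N.~T.~Tran
\cite{GT24} obtained the order $s-2$ in the maximum norm by minimizing a
nonconvex residual. They point out that no general $H^2$ theory is known to them
in this setting.

It is natural to ask whether \eqref{eq:optimal} can be recovered, perhaps by a
different method, when the Cordes condition fails and $u$ is smooth. Linear
equations with rough coefficients suggest caution. A classical radial example
shows that the Cordes constant is sharp for their unique solvability in $H^2$
\cite{Tal65,MPS00}. For large ellipticity ratios in three dimensions,
M.~V.~Safonov \cite{Saf87} found solutions with arbitrarily small H\"older
exponent, and N.~Q.~Le, Q.~Sun and H.~V.~Tran \cite{LST26} recently found
solutions of unbounded variation. These examples do not answer the question.
Equation \eqref{eq:model} has constant coefficients, its solutions with smooth
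data are classical in the interior by the Evans--Krylov theorem, and in
\eqref{eq:optimal} the smoothness of $u$ is assumed.

In this paper we answer the question in the negative and find the order that
replaces $s-2$. We consider problems with $\|f^\alpha\|_{C^{s-2}}\le1$ and
$\|u\|_{C^s}\le1$, where $s\ge3$ is an integer, and methods that evaluate the
data at $N=h^{-d}$ points. The points may be chosen adaptively, and no limit is
placed on the amount of computation. Our results are the following.
\begin{itemize}
\item For $d\ge3$ and \emph{every} $\kappa>4$, the $H^2$ order of every such
method for \eqref{eq:model} is at most $s-2-\gamma$, where $\gamma>0$ does not
depend on the method (Theorem~\ref{thm:sampling}). For $d=3$, equations without
lower-order terms and with ratio less than $4$ satisfy the Cordes condition and
admit the order $s-2$. Thus, in three dimensions, the optimal order is lost
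exactly at the Cordes threshold.
\item For every $\delta>0$ and all sufficiently large $\kappa$, the $H^2$ order
of every such method is at most $(s-2)^2/s+\delta$
(Theorem~\ref{thm:sampling}).
\item Both barriers hold for Galerkin schemes of the type studied in
\cite{SS14,NW19,Wu21,KS21,CGZ24,BCDN26} even if all integrals are computed
exactly (Theorem~\ref{thm:galerkin}).
\item The order $(s-2)^2/s$ is attained for every equation \eqref{eq:HJB}
(Theorem~\ref{thm:upper}).
\end{itemize}
For instance, the orders $1$, $2$ and $3$ of quadratic, cubic and quartic
elements become $1/3$, $1$ and $9/5$. More generally, for $j=0,1,2$ and
$1\le p\le\infty$, the sharp order in $W^{j,p}$ that can be guaranteed for all
ellipticity ratios in dimension $d\ge3$ is
\begin{equation}\label{eq:sigma}
\sigma_j:=\frac{(s-2)(s-j)}{s}.
\end{equation}

The lower bounds require three steps. First, we need functions with a large
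Hessian on which the operators $L^i$ take both signs at every point. We build
them from a staircase laminate, a device familiar from \cite{CFM05,AFS08}. For
large $\kappa$ this is the phenomenon found for linear equations in
\cite{Saf87,LST26}, and we do not claim it as new. We give a self-contained
version that works down to $\kappa=4$ and controls all higher derivatives.
Second, such a function and the zero function must solve the same HJB equation,
up to a small right-hand side. We achieve this by encoding the rough
linearization in smooth functions $f^i$. Third, the small right-hand side must be
invisible to the method, wherever the method chooses to look. We move it away
from the sample points by solving an equation with an absorption term.

Section~\ref{sec:review} recalls the two stability estimates available for
\eqref{eq:HJB}. Section~\ref{sec:framework} defines the class of methods and
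gives an abstract lower bound. The oscillating solutions are constructed in
Section~\ref{sec:construction}, and the barriers are proved in
Section~\ref{sec:lower}. Section~\ref{sec:LP} presents the linear programming
method, and the last section lists what remains open.

\section{Review of stability estimates for the HJB equation}\label{sec:review}
We write $|\A|$ for the Frobenius norm and $B_r$ for the open ball of radius $r$
about the origin. The letters $c$ and $C$ denote positive constants.

\begin{definition}[Cordes condition]\label{def:cordes}
Equation \eqref{eq:HJB} with $\bm b^\alpha=\bm0$ and $c^\alpha=0$ satisfies the
Cordes condition if there is $\varepsilon\in(0,1]$ such that
\[
\frac{|\A^\alpha|^2}{(\tr\A^\alpha)^2}\le\frac1{d-1+\varepsilon}
\quad\text{in }\varOmega,\quad\forall\alpha\in\varLambda .
\]
\end{definition}

For $d=3$ and $\kappa<4$, the convex function $\sqrt2\,|a|-(a_1+a_2+a_3)$ is
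negative at the vertices of $[1,\kappa]^3$. Hence the condition holds whenever
the ellipticity ratio is less than $4$. For \eqref{eq:model} with $d=3$ it holds
if and only if $2(\kappa^2+2)<(\kappa+2)^2$, that is, $\kappa<4$.

The next estimate is contained in the theory of \cite{SS14}.

\begin{lemma}\label{lem:cordes}
Assume the Cordes condition. If $u,\tilde u\in C^2(\overline\varOmega)$ solve
\eqref{eq:HJB} with data $f,\tilde f$, then
\begin{equation}\label{eq:lipschitz}
\|D^2(u-\tilde u)\|_{L^2(\varOmega)}\le
C\max_\alpha\|f^\alpha-\tilde f^\alpha\|_{L^\infty(\varOmega)} .
\end{equation}
\end{lemma}
\begin{proof}
Let $w=u-\tilde u$ and let $\delta$ be the maximum in \eqref{eq:lipschitz}. At
each point, an optimal control for $u$ satisfies $L^\alpha w\ge-\delta$, and an
optimal control for $\tilde u$ satisfies $L^\alpha w\le\delta$. With
$\gamma^\alpha=\tr\A^\alpha/|\A^\alpha|^2$ we have
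$|\gamma^\alpha\A^\alpha-I|^2\le1-\varepsilon$. Therefore
$|\Delta w|\le C\delta+\sqrt{1-\varepsilon}\,|D^2w|$. The Miranda--Talenti
estimate $\|D^2w\|_{L^2}\le\|\Delta w\|_{L^2}$, valid for $w\in H^2\cap H^1_0$
on a convex domain \cite{MPS00}, finishes the proof.
\end{proof}

Without the Cordes condition we still have the maximum principle.

\begin{lemma}\label{lem:comparison}
Let $u\in C^2(\overline\varOmega)$ solve \eqref{eq:HJB} and let $\delta>0$. If
$v\in C^2(\overline\varOmega)$ satisfies $L^\alpha v\le f^\alpha+\delta$ in
$\varOmega$ for all $\alpha$, and $v\ge-\delta$ on $\partial\varOmega$, then
$v\ge u-C\delta$ in $\varOmega$. In particular, $u$ is unique.
\end{lemma}
\begin{proof}
Choose $\psi=C_1-C_2e^{C_3x_1}$ with $\psi\ge1$ and $L^\alpha\psi\le-2$ for all
$\alpha$. At a negative minimum of $v-u+\delta\psi$, which must be interior, we
would have $L^\alpha(v-u+\delta\psi)\ge0$ for all $\alpha$. For a control that is
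optimal for $u$ at that point, this quantity is at most $-\delta$.
\end{proof}

\section{The approximation framework}\label{sec:framework}
Fix the operators $L^\alpha$ and an integer $s\ge3$. Let $\mathcal F_s$ be the
set of data $f=(f^\alpha)_{\alpha\in\varLambda}$ such that
$\|f^\alpha\|_{C^{s-2}(\overline\varOmega)}\le1$ for all $\alpha$ and
\eqref{eq:HJB} has a solution $u_f$ with
$\|u_f\|_{C^s(\overline\varOmega)}\le1$. The functions $u_f$ can be approximated
by piecewise polynomials with order $s-2$ in $H^2$, so the barriers below are
not caused by a lack of regularity. We use the following model, which is
standard in information-based complexity \cite{TWW88}.

\begin{definition}\label{def:method}
An \emph{$N$-point method} selects points $z_1,\dots,z_N\in\overline\varOmega$
one after another. At $z_n$ it receives the values of all $f^\alpha$ and of
their derivatives up to order $s-2$. Each point, and the output
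$\mathcal U(f)\in L^p(\varOmega)$, is an arbitrary function of the values
received so far. For $j\in\{0,1,2\}$ and $1\le p\le\infty$, we set
\[
E_{j,p}(N):=\inf_{\mathcal U}\ \sup_{f\in\mathcal F_s}
\|D^ju_f-\mathcal U(f)\|_{L^p(\varOmega)},
\]
where the infimum is taken over all $N$-point methods.
\end{definition}

This includes all deterministic finite difference schemes and all finite or
virtual element schemes with numerical quadrature, with any mesh adaptation and
any postprocessing. The function $E_{j,p}$ is nonincreasing and bounded, so it
suffices to estimate it for large $N$.

\begin{assumption}\label{ass:mesh}
A mesh $\mathcal K_h$ is a partition of $\varOmega$ into convex polytopes $K$ of
diameter at most $h$. Each $K$ contains a ball $B_K$ of radius $\varrho h$, with
a fixed $\varrho>0$.
\end{assumption}

Let $\mathbb P_k$ denote the polynomials of degree at most $k$. In each $B_K$ we
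place a scaled copy of a fixed unisolvent set for $\mathbb P_k$, and we write
$I_h^k$ for the resulting elementwise interpolation. Scaling and Taylor's
theorem give, on each element and for $j\le k$,
\begin{equation}\label{eq:interp}
|D^jI_h^kv|\le Ch^{-j}\max_{\text{nodes}}|v|,\qquad
|D^j(v-I_h^kv)|\le Ch^{k+1-j}\|v\|_{C^{k+1}(\overline\varOmega)} .
\end{equation}

\begin{lemma}\label{lem:abstract}
Let $f_0\in\mathcal F_s$ have the solution $u_{f_0}=0$. Suppose that for every
set $Z$ of at most $N$ points there is $f_Z\in\mathcal F_s$ that equals $f_0$
near $Z$ and satisfies $\|D^ju_{f_Z}\|_{L^p}\ge\delta$. Then
$E_{j,p}(N)\ge\delta/2$.
\end{lemma}
\begin{proof}
Let $Z$ be the set of points that a given method selects for $f_0$. By
induction, it selects the same points for $f_Z$, and so it returns the same
output. The triangle inequality gives the claim.
\end{proof}

In this framework, the known result in the Cordes range reads as follows.

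\begin{theorem}\label{thm:cordes}
Under the Cordes condition, $E_{2,2}(N)\le CN^{-(s-2)/d}$. If the coefficients
are constant, then $E_{2,2}(N)\ge cN^{-(s-2)/d}$.
\end{theorem}
\begin{proof}
Take $h$ comparable to $N^{-1/d}$ and sample $f$ at the nodes of $I_h^{s-3}$.
Return $D^2u_{\tilde f}$ for any $\tilde f\in\mathcal F_s$ with the same samples.
By \eqref{eq:interp} we have $|f-\tilde f|\le Ch^{s-2}$, and
Lemma~\ref{lem:cordes} applies. For the lower bound, take $2N$ disjoint open
cubes of side $ch$ in $\varOmega$. At least $N$ of them miss $Z$. Let $u$ be a
sum of scaled bumps of height $ch^s$ compactly supported in these cubes, and use
Lemma~\ref{lem:abstract} with $f_0=0$ and $f_Z^\alpha=L^\alpha u$.
\end{proof}

\section{Oscillating solutions of the model equation}\label{sec:construction}
In this section and the next, $d\ge3$ and $L^1,L^2,L^3$ are the operators in
\eqref{eq:model}.

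The construction starts from a Hessian with diagonal entries
$(1,-\beta^{-1},\beta^{-2})$. An oscillation in the third direction changes the
last entry to $-\beta$ on part of the domain. The first two entries keep their
opposite signs during this change. On that part of the domain the new Hessian is
$-\beta$ times a cyclic permutation of the old one, so the step can be repeated.

\subsection{Parameters}
Let $\beta,Y,\lambda,\theta$ be real numbers and $n$ an integer with
\begin{equation}\label{eq:par1}
\beta\ge2,\quad Y\ge1,\quad 0<\lambda<1,\quad
0<\theta<\frac{Y-\beta^{-2}}{Y+\beta},\quad
\rho:=\Big(\frac{n\lambda}\theta\Big)^{1/3}\ge1 .
\end{equation}
Fix $\chi\in C_c^\infty((-1,1)^{d-1})$, depending only on $\lambda$ and $d$, with
$0\le\chi\le1$ and $\chi=1$ on $[-\lambda,\lambda]^{d-1}$. Put
\[
C_\chi:=\max_l\|\partial_l^2\chi\|_\infty,\qquad
\omega:=\frac{C_\chi(\beta+Y)}{\theta^2\rho^2}.
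\]
We call the parameters \emph{admissible} for $\kappa$ if \eqref{eq:par1} holds
and
\begin{equation}\label{eq:par2}
\kappa(1-\omega)>1+\beta+d\omega,\qquad
\kappa(\beta^{-1}-\omega\rho^{-2})>1+Y+d\omega .
\end{equation}
For given $s$, $j$ and $p$, we define
\begin{equation}\label{eq:nu}
\ell:=\frac\lambda\rho,\qquad \mu:=\theta\lambda^{d-1},\qquad
\varTheta:=\beta\ell^{2-s},\qquad
\nu:=\frac{\log(\beta\ell^{2-j}\mu^{1/p})}{\log\varTheta}<1 .
\end{equation}
Each step will multiply lengths by $\ell$, the occupied volume by $\mu$, and the
$C^s$ norm by $\varTheta$.

\begin{lemma}\label{lem:parameters}
\begin{itemize}
\item[(a)] If $\kappa>4$ and $j=p=2$, there are admissible parameters with
$\nu>0$.
\item[(b)] For every $\delta>0$ there are $\kappa_0$ and parameters, admissible
for all $\kappa\ge\kappa_0$, such that $(s-2)(1-\nu)\le\sigma_j+\delta$ for all
$j\in\{0,1,2\}$ and $1\le p\le\infty$.
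\end{itemize}
\end{lemma}
\begin{proof}
(a) Take $Y=1$ and $2<\beta<\kappa/2$. The upper bound for $\theta$ is then
$(\beta-1)/\beta^2$. Since $\beta-1>1$, we can choose $\theta$ and $\lambda$ with
$\beta^2\mu>1$, which means $\nu>0$. As $n\to\infty$ we have $\omega\to0$, and
\eqref{eq:par2} reduces to $\kappa>1+\beta$ and $\kappa>2\beta$. Both hold.

(b) Take $\lambda=1/2$, $\theta=1/4$ and $\beta=Y=c_0\rho^2$, where
$c_0=\min\{1,1/(64C_\chi)\}$ and $n$ is large. Then \eqref{eq:par1} holds,
$\omega\le1/2$, and $\omega\rho^{-2}\le1/(2\beta)$. Hence \eqref{eq:par2} holds
for $\kappa>2\beta(1+\beta+d)$. As $n\to\infty$,
\[
\nu=\frac{\log\big(c_0\rho^2(2\rho)^{j-2}\mu^{1/p}\big)}
{\log\big(c_0\rho^2(2\rho)^{s-2}\big)}\longrightarrow\frac js
\]
uniformly in $p$, and $(s-2)(1-j/s)=\sigma_j$.
\end{proof}

From now on we fix $\kappa$ and admissible parameters. Constants may depend on
them, and on $d$, $s$ and $\varOmega$. They do not depend on the number $T$ of
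steps, on $N$, on the sample points, or on $h$.

\subsection{The iteration}
For $t\in\mathbb Z$, let $i_t\in\{1,2,3\}$ be congruent to $t$ modulo $3$. Put
$m_0=-(1-\beta^{-1})/\kappa$ and $m_t=\beta^{-2}$ for $t\ge1$. With $e_i$ the
coordinate vectors, define the diagonal matrices
\[
M_t:=(-\beta)^t\big(e_{i_t}\otimes e_{i_t}
-\beta^{-1}e_{i_{t-1}}\otimes e_{i_{t-1}}
+m_t\,e_{i_{t+1}}\otimes e_{i_{t+1}}\big),\qquad t\ge0,
\]
and let $q(x):=\frac12x\cdot M_0x$. The choice of $m_0$ gives
\begin{equation}\label{eq:q}
L^1q=0 .
\end{equation}

A \emph{box of type $t$} is an open axis-parallel box with half-widths $\ell^t$,
$\rho\ell^t$ and $\rho^2\ell^t$ in the directions $i_t$, $i_{t-1}$ and
$i_{t+1}$, and $\rho\lambda^t$ in the directions $4,\dots,d$. Let $Q_0$ be the
box of type $0$ centered at the origin.

\begin{lemma}\label{lem:saddle}
There is $\tau>0$ with the following property. For every $T\ge1$ there is
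$w\in C^\infty(\R^d)$, equal to $q$ outside $Q_0$, such that
$g:=(L^1w,L^2w,L^3w)$ satisfies
\begin{equation}\label{eq:signs}
g\ne0,\qquad \max_ig^i\ge2\tau|g|,\qquad \min_ig^i\le-2\tau|g|
\qquad\text{in }\R^d,
\end{equation}
and
\begin{equation}\label{eq:norms}
\|w-q\|_{C^s}\le C\varTheta^T,\qquad
\|D^jw\|_{L^p(Q_0)}\ge c\,\varTheta^{\nu T}.
\end{equation}
Moreover, $\|\Psi(g)\|_{C^{s-2}}\le C_\Psi\varTheta^T$ for every $\Psi$ that is
smooth on $\R^3\setminus\{0\}$ and positively homogeneous of degree one.
\end{lemma}
\begin{proof}
\emph{Step 1: the profile.} There is an even function
$\phi_t\in C_c^\infty(-1,1)$ with
\begin{equation}\label{eq:profile}
-\beta\le m_t+\phi_t''\le Y,\qquad
m_t+\phi_t''=-\beta\quad\text{on }[-\theta,\theta].
\end{equation}
Indeed, \eqref{eq:par1} and $-\beta<m_t\le\beta^{-2}$ give
$\theta(\beta+m_t)<(1-\theta)(Y-m_t)$. We can therefore choose $\phi_t''$ smooth,
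even, compactly supported and of mean zero subject to \eqref{eq:profile}, and
then integrate twice from $-1$. We have $|\phi_t|\le\beta+Y$, and we take the
same profile for all $t\ge1$.

\emph{Step 2: the recursion.} Start with $w_0=q$ and the single box $Q_0$ of
generation $0$. Suppose that the boxes of generation $t$ are disjoint and of type
$t$, and that $D^2w_t=M_t$ on each of them. Cut each box into $n$ congruent slabs
by planes normal to $e_{i_{t+1}}$. In this direction a slab has half-width
$\rho^2\ell^t/n=\ell^{t+1}/\theta$. Let $(y,\xi)\in(-1,1)\times(-1,1)^{d-1}$ be
the normalized coordinates of the slab, with $y$ in the direction $i_{t+1}$. Set
\begin{equation}\label{eq:step}
w_{t+1}:=w_t+(-\beta)^t\,\theta^{-2}\ell^{2t+2}\,\phi_t(y)\chi(\xi)
\end{equation}
on each slab, and $w_{t+1}:=w_t$ elsewhere. The boxes of generation $t+1$ are the
sets $\{|y|<\theta,\ |\xi|_\infty<\lambda\}$, one in each slab. They are of type
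$t+1$, because $\lambda=\rho\ell$. On them, \eqref{eq:step} only changes the
entry $(-\beta)^tm_t$ of the Hessian to $(-\beta)^{t+1}$, so that
$D^2w_{t+1}=M_{t+1}$. We take $w:=w_T$.

\emph{Step 3: the signs.} Given $x$, let $t\le T$ be the last generation with a
box containing $x$, and let $t=0$ if $x\notin Q_0$. The corrections
\eqref{eq:step} have compact support in the slabs. Hence, near $x$, the Hessian
of $w$ is $M_t$ plus the Hessian of at most one correction \eqref{eq:step}, with
this index $t$. Put $X_l:=(-\beta)^{-t}\partial_l^2w(x)$. The entry $X_{i_{t+1}}$
is a convex combination of $m_t$ and $m_t+\phi_t''$. Using $\ell\le1/\rho$ and
$\lambda^t\ge\ell^t$ for the other entries, we obtain
\[
-\beta\le X_{i_{t+1}}\le Y,\quad |X_{i_t}-1|\le\omega,\quad
|X_{i_{t-1}}+\beta^{-1}|\le\omega\rho^{-2},\quad
|X_l|\le\omega\rho^{-2}\ \ (l\ge4).
\]
Since $(-\beta)^{-t}g^i=\kappa X_i+\sum_{l\ne i}X_l$, it follows that
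\begin{align*}
(-\beta)^{-t}g^{i_t}&\ge\kappa(1-\omega)-1-\beta-d\omega,\\
(-\beta)^{-t}g^{i_{t-1}}&\le-\kappa(\beta^{-1}-\omega\rho^{-2})+1+Y+d\omega .
\end{align*}
By \eqref{eq:par2}, the first bound is a positive constant and the second is a
negative constant. Thus $\max_ig^i\ge c\beta^t$ and $\min_ig^i\le-c\beta^t$.
Also $|D^mg(x)|\le C\beta^t\ell^{-mt}$ for $0\le m\le s-2$. The case $m=0$
proves \eqref{eq:signs}.

\emph{Step 4: the norms.} Homogeneity gives $|D^m\Psi(g)|\le C|g|^{1-m}$ for the
derivatives of $\Psi$ with respect to $g$. With the bounds of Step~3, the chain
rule shows that the $x$-derivatives of $\Psi\circ g$ of order $m\le s-2$ are at
most $C\beta^t\ell^{-mt}\le C\varTheta^T$. The correction \eqref{eq:step} has
$C^s$ norm at most $C\varTheta^t$, and summation gives the first bound in
\eqref{eq:norms}. The boxes of generation $T$ have total volume $\mu^T|Q_0|$. On
each of them $w$ is a quadratic with $|\partial_{i_T}^2w|=\beta^T$, and the
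half-width in the direction $i_T$ is $\ell^T$. By equivalence of norms on
quadratics in one variable, the mean of $|\partial_{i_T}^jw|$ over such a box is
at least $c\beta^T\ell^{(2-j)T}$. Hence
$\|D^jw\|_{L^p(Q_0)}\ge c(\beta\ell^{2-j}\mu^{1/p})^T=c\,\varTheta^{\nu T}$.
\end{proof}

\subsection{Smooth data for the oscillating functions}
With $\tau$ from Lemma~\ref{lem:saddle}, let
\[
\mathcal S:=\{g\in\R^3\setminus\{0\}:\ \max_ig^i\ge\tau|g|,\
\min_ig^i\le-\tau|g|\}.
\]
Choose $\psi\in C^\infty(\R)$ with $\psi(y)\ge\max\{y,0\}$ and with equality for
$|y|\ge\tau$, and set $\Psi^i(g):=|g|\,\psi(g^i/|g|)$. Then
$\Psi^i(g)\ge\max\{g^i,0\}$. For $g\in\mathcal S$, we have $\Psi^i(g)=g^i$ at a
largest component and $\Psi^i(g)=0$ at a smallest one.

\begin{lemma}\label{lem:realize}
Let $W,r\in C_c^\infty(\varOmega)$ and $g^i:=L^iW-r$. Let $\Gamma\ge0$, and let
$\eta,\tilde\eta\in C_c^\infty(\varOmega)$ take values in $[0,1]$, with
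$\tilde\eta=1$ on $\supp\eta$. Assume that
\begin{equation}\label{eq:realize}
g\in\mathcal S\ \text{ on }\supp\tilde\eta,\qquad
g^1=0\ \text{ where }\eta<1,\qquad
|g|\le\Gamma\ \text{ where }\tilde\eta<1 .
\end{equation}
Define the smooth functions
\[
\varphi^1:=\eta\,\Psi^1(g),\qquad
\varphi^i:=\tilde\eta\,\Psi^i(g)+(1-\tilde\eta)\Gamma\quad(i=2,3).
\]
Then $\min_i\varphi^i=0$. The zero function solves \eqref{eq:model} with the data
$\varphi^i$, and $W$ solves \eqref{eq:model} with the data $\varphi^i+r$.
\end{lemma}
\begin{proof}
By \eqref{eq:realize}, $\varphi^i\ge\max\{g^i,0\}$ for all $i$. Where $\eta=1$ we
have $\varphi^i=\Psi^i(g)$ for all $i$. Where $0<\eta<1$ we have $g^1=0$, so the
largest and smallest components of $g$ have indices in $\{2,3\}$, and
$\varphi^i=\Psi^i(g)$ for these indices. Where $\eta=0$ we have
$\varphi^1=g^1=0$. In each case some $\varphi^i$ vanishes and some $\varphi^i$
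equals $g^i$. Thus $\max_i(-\varphi^i)=0$ and
$\max_i(L^iW-\varphi^i-r)=\max_i(g^i-\varphi^i)=0$.
\end{proof}

\section{Lower bounds}\label{sec:lower}
Choose $R$ with $Q_0\subset B_R$. A translation and a dilation of $\varOmega$
change all norms by constant factors, and \eqref{eq:model} is positively
homogeneous in $(u,f)$. We may therefore assume that
$\overline B_{5R}\subset\varOmega$. For $m=1,2,4$, let $\eta_m$ be a smooth
cutoff with values in $[0,1]$, equal to $1$ on $B_{mR}$ and to $0$ outside
$B_{(m+1/2)R}$. With $w$ from Lemma~\ref{lem:saddle}, put
\begin{equation}\label{eq:W0}
W_0:=\eta_4w,\qquad r_0:=L^1(\eta_4q),\qquad U:=\{3R<|x|<5R\}.
\end{equation}
By \eqref{eq:q}, $r_0\in C_c^\infty(U)$. It does not depend on $T$, and
$L^1W_0=r_0$ outside $B_R$.

\begin{remark}\label{rem:stability}
Apply Lemma~\ref{lem:realize} to $W_0$, $r_0$, $\eta=\eta_1$ and
$\tilde\eta=\eta_2$, and divide by $C\varTheta^T$. This gives two elements of
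$\mathcal F_s$ at distance at most $C\varTheta^{-T}$ in $L^\infty$ whose solutions
are at distance at least $c\,\varTheta^{-(1-\nu)T}$ in $W^{j,p}$. By
Lemma~\ref{lem:parameters}(a), estimate \eqref{eq:lipschitz} fails on
$\mathcal F_s$ for every $\kappa>4$. In particular, the $H^2$ error is not
bounded by a constant times the residual, even if the residual is measured in
$L^\infty$.
\end{remark}

It remains to modify $r_0$ so that a given method cannot detect it.

\subsection{Methods based on point values}
The sample points may cluster in an arbitrary way. The next lemma removes the
right-hand side near all of them without changing $W_0$ outside $U$.

\begin{lemma}\label{lem:hide}
Let $N$ be large and $\hat h:=N^{-1/d}(\log N)^{-2}$. For every set $Z$ of at
most $N$ points there is $v\in C_c^\infty(U)$ such that
\[
r_0+L^1v=0\ \text{ near }Z,\qquad \|v\|_{C^s}\le C\hat h^{2-s}.
\]
\end{lemma}
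\begin{proof}
After a linear change of variables we may assume that $L^1=\Delta$. We only use
that $U$ is an open set containing $\supp r_0$.

\emph{Step 1: an equation with absorption.} By mollifying an indicator function,
we find a smooth $V$ with $0\le V\le1$ and $|D^mV|\le C_m\hat h^{-m}$, equal to
$0$ within distance $\hat h$ of $Z$ and to $1$ beyond distance $3\hat h$. Put
$a:=6(\log N)^{-2}$. Then
\begin{equation}\label{eq:thick}
|\{V<1\}|\le N|B_{3\hat h}|=2^{-d}|B_a| .
\end{equation}
Since $V=1$ outside a bounded set, the Lax--Milgram lemma gives a solution
$\bar v\in H^1(\R^d)$ of
\begin{equation}\label{eq:absorb}
-\Delta\bar v+a^{-2}V\bar v=r_0 .
\end{equation}
It is smooth and bounded, and $r_0+\Delta\bar v=a^{-2}V\bar v$ vanishes near $Z$.

\emph{Step 2: decay.} Fix $x$ and let $B$ be the ball of radius $2a$ about $x$.
Let $\phi$ solve $-\Delta\phi+a^{-2}V\phi=0$ in $B$ with $\phi=1$ on
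$\partial B$, so that $0\le\phi\le1$. With $G$ the Green function of $-\Delta$ in
$B$,
\[
1-\phi=\int_BG(\cdot,y)\,a^{-2}V(y)\phi(y)\,dy\le\frac{(2a)^2}{2d\,a^2}
\le\frac23 .
\]
Hence $\phi\ge1/3$. We have $G(x,y)\ge ca^{2-d}$ for $|y-x|<a$, and by
\eqref{eq:thick} we have $V=1$ on at least half of this smaller ball. The same
formula therefore gives $\phi(x)\le1-c_1$, with $c_1>0$ depending only on $d$.
Comparing $\pm\bar v$ with
$\phi\sup_B|\bar v|+\frac1{2d}(4a^2-|\cdot-x|^2)\sup_B|r_0|$, we find
\[
|\bar v(x)|\le(1-c_1)\sup_B|\bar v|+a^2\sup_B|r_0| .
\]
Taking the supremum over $x$ gives $\|\bar v\|_\infty\le Ca^2$. Iterating the
inequality away from $\supp r_0$ then gives
\begin{equation}\label{eq:decay}
|\bar v(x)|\le Ca^2\exp\big(-c\,\dist(x,\supp r_0)/a\big).
\end{equation}

\emph{Step 3: derivatives.} When \eqref{eq:absorb} is rescaled to balls of radius
$\hat h\le a$, its coefficients have bounded derivatives of all orders. Interior
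estimates give $|D^m\bar v|\le C_ma^2\hat h^{-m}$. By \eqref{eq:decay} they also
give $|D^m\bar v|\le C_m\hat h^{-m}e^{-c/a}$ at any fixed positive distance from
$\supp r_0$. From the first bound and \eqref{eq:absorb},
$|D^m\Delta\bar v|\le C_m\hat h^{-m}$ for all $m$. Schauder estimates on unit
balls \cite[Chapter~6]{GT01} now yield
$\|\bar v\|_{C^{2+\gamma}}\le C\hat h^{-\gamma}$ for $\gamma=s-\frac52$ and
$\gamma=s-\frac32$. By interpolation, $\|\bar v\|_{C^s}\le C\hat h^{2-s}$.

\emph{Step 4: a cutoff between the sample points.} Fix
$\zeta\in C_c^\infty(U)$ with $\zeta=1$ near $\supp r_0$. Some open interval
$J\subset(0,1)$ of length $1/(N+1)$ contains none of the values $\zeta(z)$,
$z\in Z$. Let $\vartheta$ be a smooth function that rises from $0$ to $1$ within
the middle half of $J$, with $|\vartheta^{(m)}|\le C_mN^m$. Set
$v:=\vartheta(\zeta)\bar v\in C_c^\infty(U)$.

Near each $z\in Z$, either $v=\bar v$, or $v=0$ and $r_0=0$. In both cases
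$r_0+\Delta v=0$ there. The function $v-\bar v$ vanishes where $\zeta=1$, so
Step~3 gives $\|v-\bar v\|_{C^s}\le CN^s\hat h^{-s}e^{-c/a}$. This is bounded,
because $e^{-c/a}=N^{-(c/6)\log N}$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:sampling}
Let $d\ge3$ and $s\ge3$, consider equation \eqref{eq:model}, and write
$h=N^{-1/d}$.
\begin{itemize}
\item[(a)] For every $\kappa>4$ there are $\gamma>0$ and $c>0$ such that
\[
E_{2,2}(N)\ge c\,h^{s-2-\gamma}\qquad\forall N\ge1 .
\]
\item[(b)] For every $\delta>0$ there is $\kappa_0$ such that, for each
$\kappa\ge\kappa_0$, $j\in\{0,1,2\}$ and $1\le p\le\infty$, there is $c>0$ with
\[
E_{j,p}(N)\ge c\,h^{\sigma_j+\delta}\qquad\forall N\ge1 .
\]
\end{itemize}
\end{theorem}
\begin{proof}
Take admissible parameters and let $N$ be large. Let $T$ be the smallest integer
with $\varTheta^T\ge\hat h^{2-s}$. Given $Z$, take $v$ from Lemma~\ref{lem:hide}
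and put
\[
W:=W_0+v,\qquad r:=r_0+L^1v,\qquad \eta:=\eta_1,\qquad\tilde\eta:=\eta_2 .
\]
We check \eqref{eq:realize}. On $B_{3R}$ we have $W=w$ and $r=0$, so
$g\in\mathcal S$ on $\supp\tilde\eta$ by \eqref{eq:signs}. Outside $B_R$ we have
$L^1W=r$, so $g^1=0$. Outside $B_{2R}$ we have $|g|\le\Gamma:=C\varTheta^T$ by
Lemma~\ref{lem:hide}, with $C$ independent of $Z$.

The functions $\varphi^i$ of Lemma~\ref{lem:realize} depend only on $\Gamma$ and
on the values of $g$ in $B_{3R}$. Hence they do not depend on $Z$. By
Lemmas~\ref{lem:saddle} and~\ref{lem:hide}, there is $C_*$ independent of $Z$ and
$N$ with
\[
\|W\|_{C^s}+\|r\|_{C^{s-2}}+\max_i\|\varphi^i\|_{C^{s-2}}\le C_*\varTheta^T .
\]
Therefore
\[
f_0^i:=\frac{\varphi^i}{C_*\varTheta^T},\qquad
f_Z^i:=\frac{\varphi^i+r}{C_*\varTheta^T}
\]
define elements of $\mathcal F_s$ with the solutions $0$ and
$W/(C_*\varTheta^T)$. They coincide near $Z$. Since $W=w$ on $Q_0$,
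Lemma~\ref{lem:abstract} and \eqref{eq:norms} give
\[
E_{j,p}(N)\ge c\,\varTheta^{-(1-\nu)T}
\ge c\,\big(h(\log N)^{-2}\big)^{(s-2)(1-\nu)} .
\]
Part (a) follows from Lemma~\ref{lem:parameters}(a) with $\gamma=(s-2)\nu/2$.
Part (b) follows from Lemma~\ref{lem:parameters}(b), applied with $\delta/2$.
\end{proof}

\subsection{Galerkin methods with exact integration}
Error estimates such as \eqref{eq:optimal} are usually stated for schemes with
exact integrals, which are not $N$-point methods. For \eqref{eq:model}, consider
a scheme of the following form: find $u_h\in V_h$ such that
\begin{equation}\label{eq:galerkin}
\sum_{K\in\mathcal K_h}\int_K\max_i\big(L^i_hu_h-f^i\big)\,\mathcal T_hv_h
+S_h(u_h,v_h)=0\qquad\forall v_h\in V_h .
\end{equation}
Here $V_h$ is a linear space, the maps $L_h^i$ and $\mathcal T_h$ are linear,
$S_h$ is bilinear, and $\mathcal T_hv_h$ is piecewise polynomial of degree at
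most a fixed $k$. The discontinuous Galerkin, $C^0$ and virtual element schemes
of \cite{SS14,NW19,Wu21,KS21,CGZ24,BCDN26} have this structure. Their weight
$\tr\A^i/|\A^i|^2$ is the same constant for the three controls, so it can be
absorbed in $\mathcal T_h$.

\begin{theorem}\label{thm:galerkin}
Let $d\ge3$, $s\ge3$ and $k\ge0$, and let $h$ be small. For every mesh that
satisfies Assumption~\ref{ass:mesh} there is $f\in\mathcal F_s$ such that $u_h=0$
solves every scheme \eqref{eq:galerkin}, while
\begin{itemize}
\item[(a)] $\|D^2u_f\|_{L^2}\ge c\,h^{s-2-\gamma}$, if $\kappa>4$;
\item[(b)] $\|D^ju_f\|_{L^p}\ge c\,h^{\sigma_j+\delta}$, if $\kappa\ge\kappa_0$.
\end{itemize}
Here $\gamma$, $\delta$ and $\kappa_0$ are as in Theorem~\ref{thm:sampling}, and
$c>0$ may also depend on $k$ and $\varrho$.
\end{theorem}
\begin{proof}
Take admissible parameters, and let $T$ be the smallest integer with
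$\varTheta^T\ge h^{2-s}$. Let $\mathcal K'$ be the set of elements that meet
$\supp r_0$. For small $h$ they lie in $U$. We write $x_K$ for the center of
$B_K$, and $tB_K$ for the concentric ball with $t$ times its radius.

For $K\in\mathcal K'$, choose $\zeta_K\in C_c^\infty(\frac18B_K)$ such that
\[
\int_K(r_0+\zeta_K)P=0\quad\forall P\in\mathbb P_k,\qquad
|D^m\zeta_K|\le C_mh^{-m}.
\]
A scaled nonnegative bump times a polynomial of degree $k$ has these properties,
by equivalence of norms on $\mathbb P_k$. In the same way, by correcting a cutoff
of $q$ in the annulus $B_1\setminus\overline B_{1/2}$, we find
$v_*\in C_c^\infty(B_1)$ that equals $q$ on $B_{1/2}$ and is orthogonal to
$\mathbb P_k$. Then $L^1v_*$ is orthogonal to $\mathbb P_k$ as well. For a
constant $a\ge1$ to be chosen, put
\[
v_K(x):=a(\varrho h)^2v_*\Big(\frac{x-x_K}{\varrho h}\Big),\qquad
W:=W_0+\sum_{K\in\mathcal K'}v_K,\qquad
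r:=r_0+\sum_{K\in\mathcal K'}(L^1v_K+\zeta_K).
\]
The function $r$ is orthogonal to $\mathbb P_k$ on every element of the mesh.

Let $g^i=L^iW-r$. Outside $B_R$ we have $g^1=-\sum_K\zeta_K$. On $\frac12B_K$,
\eqref{eq:q} gives
\[
g^i=aL^iq+\big(L^i(\eta_4q)-r_0-\zeta_K\big),
\]
and the bracket is bounded independently of $a$ and $h$. The constant vector
$(L^iq)_i$ satisfies \eqref{eq:signs}. We can therefore fix $a$ so large that
$g\in\mathcal S$ and $|g|\ge1$ on all the balls $\frac12B_K$.

Let $\eta$ be $\eta_1$ plus, for each $K\in\mathcal K'$, a scaled cutoff that
equals $1$ on $\frac18B_K$ and is supported in $\frac14B_K$. Let $\tilde\eta$ be
$\eta_2$ plus, for each $K\in\mathcal K'$, a scaled cutoff that equals $1$ on
$\frac14B_K$ and is supported in $\frac12B_K$. Then \eqref{eq:realize} holds with
$\Gamma$ independent of $h$. In $U$ we have $|D^mg|\le C_mh^{-m}$. Together with
Lemma~\ref{lem:saddle}, this gives
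\[
\|W\|_{C^s}+\|r\|_{C^{s-2}}+\max_i\|\varphi^i\|_{C^{s-2}}\le C_*\varTheta^T .
\]
By Lemma~\ref{lem:realize}, the data $f^i:=(\varphi^i+r)/(C_*\varTheta^T)$ belong
to $\mathcal F_s$ and have the solution $W/(C_*\varTheta^T)$. Since
$\min_i\varphi^i=0$, we have $\max_i(-f^i)=-r/(C_*\varTheta^T)$, which is
orthogonal to all piecewise polynomials of degree $k$. Thus $u_h=0$ solves
\eqref{eq:galerkin}. Finally, \eqref{eq:norms} gives
$\|D^ju_f\|_{L^p}\ge c\,h^{(s-2)(1-\nu)}$, and Lemma~\ref{lem:parameters}
completes the proof.
\end{proof}

Consequently, a scheme \eqref{eq:galerkin} either has more than one solution or
violates \eqref{eq:optimal}. No choice of the stabilization $S_h$ avoids this.
Postprocessing $u_h$ does not help either, because $u_h=0$ is also a discrete
solution for $f=0$.

\section{A linear programming method for the HJB equation}\label{sec:LP}
We return to the general equation \eqref{eq:HJB} in any dimension and show that
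the order \eqref{eq:sigma} is attained. The solution is the smallest function
that is nonnegative on $\partial\varOmega$ and satisfies the linear inequalities
$L^\alpha v\le f^\alpha$. We impose these inequalities on a spline space. This is
the idea of approximate linear programming for Markov decision problems
\cite{SchSei85,dFVR03}.

Let $\mathcal V_h$ be the space of $C^{s-1}$ tensor-product splines of degree $s$
on the cubes of a uniform grid of spacing $h$ that meet $\varOmega$. Let
$X_h\subset\overline\varOmega$ be a finite set such that each point of
$\varOmega$ is within distance $h^{s-2}$ of $X_h$, and each point of
$\partial\varOmega$ is within distance $h^{s-2}$ of $X_h\cap\partial\varOmega$.
Let $M$ be a large constant, depending only on $\varOmega$, $s$, $\varrho$ and
the coefficients. The method has three steps.
\begin{enumerate}
\item Compute $f_h^\alpha:=I_h^{s-3}f^\alpha$ on a mesh $\mathcal K_h$. This is
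the only use of $f$, and it takes $O(h^{-d})$ point values.
\item Let $\mathcal C_h$ be the set of all $v\in\mathcal V_h$ whose partial
derivatives of order at most $3$ are bounded by $M$ at the $(s+1)^d$ Gauss points
of each cube, and which satisfy
\[
L^\alpha v\le f_h^\alpha+Mh^{s-2}\ \text{ on }X_h\ \ \forall\alpha\in\varLambda,
\qquad v\ge-Mh^{s-2}\ \text{ on }X_h\cap\partial\varOmega .
\]
\item Put $H:=h^{(s-2)/s}$ and take a coarse mesh $\mathcal K_H$. At each node $z$
of $I_H^{s-1}$, solve the linear program
$\bar u(z):=\min_{v\in\mathcal C_h}v(z)$. Return $u_h:=I_H^{s-1}\bar u$.
\end{enumerate}
The number and the size of these linear programs are polynomial in $1/h$.

\begin{lemma}\label{lem:LP}
For $f\in\mathcal F_s$, the set $\mathcal C_h$ is nonempty and compact, and
$|\bar u(z)-u_f(z)|\le Ch^{s-2}$ at every node $z$.
\end{lemma}
\begin{proof}
Extend $u=u_f$ to a function in $W^{s,\infty}(\R^d)$. Its spline
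quasi-interpolant $v_h\in\mathcal V_h$ satisfies
$\|u-v_h\|_{W^{2,\infty}}\le Ch^{s-2}$ and $\|v_h\|_{W^{3,\infty}}\le C$; see
\cite{Sch07}. We have $L^\alpha u\le f^\alpha$, and
$|f^\alpha-f_h^\alpha|\le Ch^{s-2}$ by \eqref{eq:interp}. Hence
$v_h\in\mathcal C_h$ if $M$ is large, and $\bar u(z)\le u(z)+Ch^{s-2}$.

Now let $v\in\mathcal C_h$. By equivalence of norms on each cube,
$\|v\|_{W^{3,\infty}}\le CM$. This shows that $\mathcal C_h$ is compact and that
$v$ and $L^\alpha v-f^\alpha$ are Lipschitz continuous, uniformly in $h$. The
constraints on $X_h$ then imply $L^\alpha v\le f^\alpha+Ch^{s-2}$ in $\varOmega$
and $v\ge-Ch^{s-2}$ on $\partial\varOmega$. Lemma~\ref{lem:comparison} gives
$v\ge u-Ch^{s-2}$.
\end{proof}

\begin{theorem}\label{thm:upper}
For every equation \eqref{eq:HJB}, every $f\in\mathcal F_s$ and $j\in\{0,1,2\}$,
\[
\max_{K\in\mathcal K_H}\|D^j(u_f-u_h)\|_{L^\infty(K)}\le Ch^{\sigma_j}.
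\]
In particular, $E_{j,p}(N)\le CN^{-\sigma_j/d}$ for $1\le p\le\infty$.
\end{theorem}
\begin{proof}
Write $u_f-u_h=(u_f-I_H^{s-1}u_f)+I_H^{s-1}(u_f-\bar u)$. By \eqref{eq:interp}
and Lemma~\ref{lem:LP}, its derivatives of order $j$ are bounded by
$C(H^{s-j}+H^{-j}h^{s-2})$. Since $H^s=h^{s-2}$, both terms equal $h^{\sigma_j}$.
\end{proof}

This proof uses only the maximum principle and interpolation. By
Theorem~\ref{thm:sampling}(b), in dimension $d\ge3$ no other argument can give a
higher order that is valid for all ellipticity ratios.

\section{Conclusion}\label{sec:conclusion}
For the three-dimensional equation \eqref{eq:model} with smooth data and smooth
solutions, the best order of convergence in $H^2$ is $s-2$ for $\kappa<4$, is
strictly smaller for every $\kappa>4$, and tends to $(s-2)^2/s$ as
$\kappa\to\infty$. The Cordes condition in the existing error estimates therefore
reflects a property of the equation, and not a weakness of the schemes or of
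their analysis.

We have not determined the exact order for a given $\kappa\ge4$, nor the exact
threshold in dimensions $d\ge4$. The lower bounds do not cover randomized
methods, or methods with exact integration that are not of the form
\eqref{eq:galerkin}, such as exact residual minimization. The method of
Section~\ref{sec:LP} uses the optimal amount of data, but we make no claim that
its arithmetic cost is optimal.

\end{document}
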